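\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lk}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[Spectral minimal partitions in periodic media]{Spectral minimal partitions of periodic graphs and potentials need not crystallize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study spectral minimal partitions with a large or infinite number of cells, on a periodic metric graph or in Euclidean space with a periodic potential.

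Our main result is that such partitions can simulate any finite set of Wang tiles, throughout an interval of energies. This happens both on planar equilateral graphs without potential and in $\R^2$ with a smooth potential. Consequently, every optimal partition may be aperiodic, and no algorithm can approximate the optimal energy at a prescribed density of cells. On compact planar graphs, approximating the minimal partition energy within a certain constant factor is NP-hard.

Near the bottom $\Sigma$ of the essential spectrum, by contrast, the optimal density obeys a universal law, whose constant in dimension two is that of the honeycomb. For long-range perturbations this gives the exact rate at which the minimal $k$-partition energies converge to $\Sigma$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper asks what spectral minimal partitions of an unbounded space look like when they have very many cells, and in particular whether a periodic space must have a periodic optimal partition.

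A spectral minimal $k$-partition consists of $k$ disjoint sets whose largest Dirichlet ground state energy is as small as possible. We write $\Lk_k$ for the infimal value. The theory on bounded domains goes back to \cite{CTV05,HHT09} and is surveyed in \cite{BNH17}. For compact metric graphs see \cite{KKLM21,HKMP21}. On unbounded metric graphs, Hofmann, Kennedy and Serio \cite{HKS} proved that $\Lk_k$ never exceeds the infimum $\Sigma$ of the essential spectrum, and that a minimizer exists if $\Lk_k<\Sigma$. The Euclidean counterpart which they conjectured was established by Hofmann, Kennedy and Tavares \cite{HKT25}.

The central question for large $k$ is that of crystallization. For the Laplacian in the plane, van den Berg, and Caffarelli and Lin \cite{CL07}, predicted that the regular honeycomb is asymptotically optimal. For the energy considered here this was recently proved by Zhang \cite[Theorem~1(i)]{Zh26}: for every open $\Omega\subset\R^2$ of finite positive area,
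\begin{equation}\label{eq:zhang}
 |\Omega|\,\Lk_k(\Omega)/k\longrightarrow\Gamma\approx18.59,
\end{equation}
where $\Gamma$ is the first Dirichlet eigenvalue of the regular hexagon of unit area. For the sum of the eigenvalues see \cite{GL22,Ce26}, and \cite{Li26} for convex cells. We will see that \eqref{eq:zhang} governs every doubly periodic medium near $\Sigma$, whereas at higher energies the optimal patterns can be as complicated as an arbitrary tiling system.

\begin{assumption}\label{ass}
The pair $(X,V)$ is of one of the following two types.
\begin{enumerate}
\item $X$ is a connected metric graph on which $\Z^d$ acts freely by length-preserving automorphisms, with finitely many orbits of edges, and $V$ is bounded and periodic.
\item $X=\R^d$, and $V$ is smooth and $\Z^d$-periodic.
\end{enumerate}
\end{assumption}

A \emph{cell} is a nonempty, bounded, connected open set $\Omega\subset X$. Its \emph{energy} is
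\[
 \lambda(\Omega)=\min_{0\ne u\in H^1_0(\Omega)}\frac{\int|\nabla u|^2+Vu^2}{\int u^2}.
\]
A \emph{$\Lambda$-partition} is a finite or infinite family of disjoint cells of energy at most $\Lambda$. The cells need not cover $X$. Thus $\Lk_k$ is the infimum of those $\Lambda$ for which there is a $\Lambda$-partition with $k$ cells. Allowing unbounded cells, or the closed clusters of \cite{HKS}, does not change this number.

Under Assumption~\ref{ass} we have $\Lk_k=\Sigma$ for every $k$, so the quantity to optimize is the number of cells per period. Let $h:X\to\R^d$ denote the harmonic coordinates and $A$ the homogenized matrix, both recalled in Section~\ref{sec:prelim}. For $U\subset\R^d$ put $X_U=h^{-1}(U)$, and let $\nu(U,\Lambda)$ be the largest number of cells in a $\Lambda$-partition contained in $X_U$. The \emph{optimal density} is
\[
 \rho(\Lambda)=\lim_{n\to\infty}n^{-d}\,\nu\big((0,n)^d,\Lambda\big).
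\]
A $\Lambda$-partition has \emph{density} $r$ if $(r+o(1))(2n)^d$ of its cells lie in $X_{(-n,n)^d}$. It is \emph{densest} if $r=\rho(\Lambda)$.

A \emph{Wang tile} is a unit square with colored sides. A \emph{tiling} by a finite set $\mathcal T$ of Wang tiles places a member of $\mathcal T$ at each point of $\Z^2$ so that adjacent colors match. A \emph{partial tiling} does the same on a subset of $\Z^2$.

\begin{theorem}\label{thm:main}
For every finite set $\mathcal T$ of Wang tiles there are a pair $(X,V)$ with $d=2$, an integer $r$, and numbers $\Lambda_-<\Lambda_+$ such that the following holds for all $\Lambda\in[\Lambda_-,\Lambda_+]$.
\begin{enumerate}
\item $\rho(\Lambda)\le r$, with equality if and only if $\mathcal T$ admits a tiling.
\item Every $\Lambda$-partition determines a partial tiling, by a rule which commutes with the action of $\Z^2$. If the partition has density $r$, the partial tiling is defined outside a set of density zero.
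\item Every tiling is obtained in this way from a $\Lambda_-$-partition of density $r$.
\end{enumerate}
One may take $X$ to be a planar graph with all edges of length one and $V=0$, in which case $\Lambda_\pm$ are absolute constants. One may also take $X=\R^2$, with $V\ge0$ smooth.
\end{theorem}

Berger \cite{Be66} proved that no algorithm decides whether a given $\mathcal T$ admits a tiling. He also found a set $\mathcal T$ which admits tilings, none of them invariant under a nonzero translation. Eleven tiles suffice for this \cite{JR21}.

\begin{corollary}\label{cor:aperiodic}
In each of the two settings of Theorem~\ref{thm:main} there are a pair $(X,V)$ and an interval of energies on which $\rho$ is a constant integer and densest partitions exist, but none of them is invariant under a nonzero element of $\Z^2$.
\end{corollary}

Since the density is an integer, this is not an effect of incommensurability. There is even an energy gap: the density $r$ is reached at energy $\Lambda_-$, but no periodic partition reaches it at energy $\Lambda_+$.

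\begin{corollary}\label{cor:complexity}
There are absolute constants $0<\Lambda_-<\Lambda_+$ with the following properties, for planar graphs with all edges of length one and $V=0$.
\begin{enumerate}
\item No algorithm, given a $\Z^2$-periodic graph and an integer $r$, distinguishes the case $\rho(\Lambda_-)\ge r$ from the case $\rho(\Lambda_+)<r$.
\item Given a compact connected graph and an integer $k$, it is NP-hard to distinguish $\Lk_k\le\Lambda_-$ from $\Lk_k\ge\Lambda_+$.
\end{enumerate}
\end{corollary}

Close to the threshold the situation is different. Let $c_d$ be the value of $\rho(1)$ for $X=\R^d$ and $V=0$. Then $c_1=1/\pi$, and $c_2=1/\Gamma$ by \eqref{eq:zhang}. This identification of $c_2$ is our only use of \cite{Zh26}.

\begin{theorem}\label{thm:law}
Under Assumption~\ref{ass}, put $c=c_d/\sqrt{\det A}$.
\begin{enumerate}
\item $\rho(\Sigma+E)\sim c\,E^{d/2}$ as $E\downarrow0$.
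\item Let $W$ be bounded and measurable, and suppose that $W(x)|h(x)|^{\alpha}\to\gamma>0$ at infinity, where $0<\alpha<2$. For the potential $V-W$ we have $\Lk_k<\Sigma$ for all $k$, and as $k\to\infty$,
\[
 \Sigma-\Lk_k\sim\Big(\frac Kk\Big)^{\frac{2\alpha}{d(2-\alpha)}},
 \qquad K=c\int_{\R^d}\big(\gamma|y|^{-\alpha}-1\big)_+^{d/2}\,dy .
\]
\end{enumerate}
\end{theorem}

The potential $V-W$ has the same threshold $\Sigma$. Part (2) therefore concerns a regime in which, by \cite{HKS,HKT25}, minimal $k$-partitions exist for every $k$.

\begin{remark}
All our results are for the maximum of the cell energies. We do not prove the conjecture of Caffarelli and Lin for their sum, which to our knowledge remains open.
\end{remark}

The difficulty in Theorem~\ref{thm:main} is that cells have no prescribed shape. A cell may absorb any region left unused by the others, and may trade territory with its neighbors over long distances. We build the space from small cliques whose second eigenvalue is multiple. Each clique supports two cells, in several different ways, but never three. Weak links between cliques penalize incompatible choices. The key step, Lemma~\ref{lem:discrete}, turns these spectral constraints into exact local rules, valid for all partitions. Theorem~\ref{thm:law} combines periodic homogenization \cite{BLP78} with a localization of cells like those in \cite{Zh26,Ce26}.

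Tilings were used to force aperiodic ground states by Radin \cite{Ra85}, and to prove the undecidability of a spectral problem by Cubitt, Perez-Garcia and Wolf \cite{CPW15}. Modeling a weighted graph by rooms and passages is a device of Colin de Verdi\`ere \cite{CdV86}. Hardness results for discrete isoperimetric partitions appear in \cite{DJ12}.

Section~\ref{sec:prelim} collects basic facts. Section~\ref{sec:aux} relates partitions to a discrete model and to their homogenized limit. The results above are proved in Section~\ref{sec:proofs} and illustrated in Section~\ref{sec:examples}. The appendix contains a combinatorial reduction.

\section{Periodic spaces and Schr\"odinger operators}\label{sec:prelim}

\subsection{Ground state and harmonic coordinates}
Let $F\subset X$ be a bounded measurable fundamental domain. Let $\phi>0$ be the ground state of $-\Delta+V$ on the compact quotient $X/\Z^d$, with eigenvalue $\lambda_0$. Put $d\mu=\phi^2dx$, normalized by $\mu(F)=1$. The substitution $u=\phi f$ gives
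\begin{equation}\label{eq:gs}
 \lambda(\Omega)-\lambda_0=\min_{0\ne f\in H_0^1(\Omega)}\frac{\int|\nabla f|^2d\mu}{\int f^2d\mu}.
\end{equation}
Slowly varying cut-off functions and their translates show that $\lambda_0=\Sigma$, and that $\Lk_k=\Sigma$ for all $k$.

Take any Lipschitz map $X\to\R^d$ commuting with $\Z^d$, smooth if $X=\R^d$, and correct it by the solution of a Poisson equation on $X/\Z^d$. This yields a Lipschitz map $h$ with $h(x+n)=h(x)+n$ and
\begin{equation}\label{eq:harm}
 \int\nabla h_j\cdot\nabla g\,d\mu=0\qquad\text{for all compactly supported }g\in H^1(X).
\end{equation}
The matrix $G=(\nabla h_j\cdot\nabla h_l)_{j,l}$ is bounded and periodic, and we set $A=\int_FG\,d\mu$. This matrix is positive definite, since $X$ is connected and $\xi\cdot h$ is not constant for $\xi\neq0$. For $\zeta\in C_c(\R^d)$ and bounded periodic $b$, Riemann sums give
\begin{equation}\label{eq:avg}
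 \eps^d\int\zeta(\eps h)\,b\,d\mu\longrightarrow\int_Fb\,d\mu\int_{\R^d}\zeta\,dy\qquad(\eps\downarrow0).
\end{equation}

\subsection{Counting and localizing cells}
Cubes are always open and parallel to the axes. Put $\nu_n=\nu((0,n)^d,\Lambda)$. The min-max principle and Neumann bracketing give $\nu_n\le C(\Lambda)n^d$, and translating partitions gives $\nu_m\ge\lfloor m/n\rfloor^d\nu_n$. Hence $\rho(\Lambda)$ exists, is finite, and equals $\sup_n n^{-d}\nu_n$. In particular,
\begin{equation}\label{eq:cube}
 \nu(U,\Lambda)\le\rho(\Lambda)(t+2)^d\qquad\text{for every cube $U$ of side $t$.}
\end{equation}

\begin{lemma}\label{lem:ims}
Let $(\chi_j)$ be a locally finite family of smooth functions on $\R^d$ with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le b$, where $b$ is a bounded function. Let $\Omega$ be a cell of energy at most $\Lambda$ for a bounded potential $Q$. Then, for some $j$, the set $\Omega\cap X_{\{\chi_j\ne0\}}$ contains a cell of energy at most $\Lambda$ for the potential $Q-C_0\,b\circ h$, where $C_0=\|G\|_\infty$.
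\end{lemma}

\begin{proof}
Let $u$ be the ground state of $\Omega$ and $u_j=\chi_j(h)u$. Then $\sum u_j^2=u^2$ and $\sum|\nabla u_j|^2\le|\nabla u|^2+C_0b(h)u^2$. So some nonzero $u_j$ has Rayleigh quotient at most $\Lambda$ for the modified potential. The same is then true of its restriction to some connected component of $\Omega\cap X_{\{\chi_j\ne0\}}$.
\end{proof}

\section{Two models for partitions}\label{sec:aux}

\subsection{A discrete model}

\begin{definition}
A \emph{selection system} consists of a finite or countable set of \emph{sites} and a set of \emph{links}. Each site $x$ is a set of $n_x\in\{3,4\}$ vertices, one called its \emph{hub} and the others its \emph{ports}. Each link joins two ports of different sites, and each port lies on at most two links.

A \emph{partial selection} chooses one port in each of some sites, so that no two chosen ports are linked. It is a \emph{selection} if a port is chosen in every site.
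\end{definition}

Let $H$ be the graph whose edges are the links together with all pairs of vertices in a common site. Its degrees are at most five. Give an edge $e$ the conductance $\kappa_e=100$ if it lies in a site, and $\kappa_e=1$ if it is a link. Give a vertex $v\in x$ lying on $d_v$ links the mass
\begin{equation}\label{eq:mass}
 m_v=100\,n_x+d_v=100+\sum_{e\ni v}\kappa_e\le402 .
\end{equation}
We fix $\eps_0=10^{-5}$, so that $\eps_0m_v<1/100$.

\begin{definition}\label{def:discrete}
A \emph{discrete partition} is a family, indexed by \emph{cells} $i$, of nonzero finitely supported functions $\psi_i\ge0$ on the vertices and numbers $E_e(i)\ge0$. The supports must be disjoint, and we require
\begin{equation}\label{eq:D1}
 \sum_eE_e(i)\le(1+\eps_0)\sum_vm_v\psi_i(v)^2 .
\end{equation}
For each edge $e=vv'$ we also require $E_e(i)\ge\kappa_e(\psi_i(v)-\psi_i(v'))^2$, and
\begin{equation}\label{eq:D2}
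 a^2E_e(i)+b^2E_e(j)\ge\kappa_e\big(a\psi_i(v)+b\psi_j(v')\big)^2
\end{equation}
for all $a,b\ge0$ whenever $i\ne j$, $\psi_i(v)>0$ and $\psi_j(v')>0$.
\end{definition}

The definition is unaffected if, for a single $i$, we multiply $\psi_i$ by $a>0$ and all $E_e(i)$ by $a^2$. For a site $x$ and a link $l=vv'$, put
\begin{gather*}
 S_x(i)=\sum_{v\in x}\psi_i(v),\qquad
 q_x(i)=\sum_{e\subset x}E_e(i)-100\,n_x\sum_{v\in x}\psi_i(v)^2,\\
 q_l(i)=E_l(i)-\psi_i(v)^2-\psi_i(v')^2\ \ge\ -2\psi_i(v)\psi_i(v').
\end{gather*}
We call $x$ a \emph{seat} of $i$ if $q_x(i)<100\,S_x(i)^2$. This forces $S_x(i)>0$.

A site is \emph{good} if it is the only seat of two different cells. At a good site, normalize these two cells by $S_x=1$. At least one of them vanishes at the hub, and is therefore at least $1/3$ at some port. We \emph{mark} the first port, in a fixed order, at which one of the two functions is at least $1/3$.

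\begin{lemma}\label{lem:discrete}
Every discrete partition has the following properties.
\begin{enumerate}
\item Each cell has a seat, and each site is a seat of at most two cells.
\item The marked ports form a partial selection.
\item If $k$ of the cells are supported in a finite set $Z$ of sites, then $k\le2|Z|$, and at most $2(2|Z|-k)$ sites of $Z$ are not good.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: two inequalities.} Let $J$ be a finite set of cells and $\Psi=\sum_{i\in J}\psi_i$. For an edge $e=vv'$ in a site $x$, we have
\[
 \sum_{i\in J}E_e(i)\ge100\big(\Psi(v)\pm\Psi(v')\big)^2,
\]
with the plus sign if $v$ and $v'$ lie in the supports of two different members of $J$, and the minus sign otherwise. Each vertex of $x$ lies on $n_x-1$ such edges. Summing over them, we find
\begin{equation}\label{eq:site}
 \sum_{i\in J}q_x(i)\ge100\Big[\Big(\sum_{i\in J}S_x(i)\Big)^2-2\sum_{i\in J}S_x(i)^2\Big].
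\end{equation}
Next, by \eqref{eq:mass} and \eqref{eq:D1}, each cell satisfies
\begin{equation}\label{eq:budget}
 \sum_xq_x(i)+\sum_lq_l(i)\le\frac1{100}\sum_xS_x(i)^2 .
\end{equation}

\emph{Step 2: seats.} Suppose that $x$ is a seat of three cells, and normalize each by $S_x=1$. The left side of \eqref{eq:site} is then less than $300$, while the right side equals $300$. This is impossible.

Each vertex lies on at most two links, so $\sum_lq_l(i)\ge-2\sum_xS_x(i)^2$. If $i$ had no seat, the left side of \eqref{eq:budget} would be at least $98\sum_xS_x(i)^2$, again a contradiction. This proves (1).

\emph{Step 3: cells with one seat.} Suppose that $x$ is the only seat of $i$. Normalize $S_x(i)=1$ and put $T=\sum_{y\ne x}S_y(i)^2$. In \eqref{eq:budget}, the other sites contribute at least $100\,T$, and the links not meeting $x$ contribute at least $-2T$. By the Cauchy--Schwarz inequality, any collection of links meeting $x$ contributes at least $-2\sqrt2\sqrt{2T}=-4\sqrt T$. Finally,
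\[
 \frac{1+T}{100}-98\,T+4\sqrt T\le\frac1{100}+\frac4{97}<\frac1{19}.
\]
It follows that, for every link $l$ meeting $x$,
\begin{equation}\label{eq:single}
 q_x(i)<\frac1{19}\qquad\text{and}\qquad q_x(i)+q_l(i)<\frac1{19}.
\end{equation}

\emph{Step 4: the local rule.} Suppose that a link $l$ joins marked ports $v\in x$ and $v'\in y$. Let $i,i'$ be the normalized cells seated at $x$, and $j,j'$ those seated at $y$. These four cells are distinct. We label them so that $\psi_i(v)\ge1/3$ and $\psi_j(v')\ge1/3$. Then $\psi_i(v')=\psi_j(v)=0$, and \eqref{eq:D2} gives
\[
 q_l(i)+q_l(j)\ge2\psi_i(v)\psi_j(v')\ge\frac29 .
\]
By \eqref{eq:site}, both $q_x(i)+q_x(i')$ and $q_y(j)+q_y(j')$ are nonnegative. Adding these three inequalities and using \eqref{eq:single} yields $2/9<4/19$, which is false. This proves (2).

\emph{Step 5: counting.} Suppose that $k_1$ of the $k$ cells in (3) have exactly one seat. By (1), $k_1+2(k-k_1)\le2|Z|$, and in particular $k\le2|Z|$. At least $k_1-|Z|$ sites of $Z$ carry two of these $k_1$ cells and are thus good. The number of remaining sites is at most $2|Z|-k_1\le4|Z|-2k$.
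\end{proof}

\subsection{Realization on a graph and in the plane}

\begin{lemma}\label{lem:real}
Consider a selection system for which $H$ is connected. There are a space $X$, a potential $V$, disjoint sets $B_v\subset X$ called \emph{rooms}, and numbers $\Lambda_-<\Lambda_+$ with the following properties.
\begin{enumerate}
\item Every $\Lambda_+$-partition $(\Omega_i)$ determines a discrete partition with the same index set, and $\psi_i(v)=0$ unless $\Omega_i$ meets $B_v$.
\item Every selection yields a $\Lambda_-$-partition with one cell for each hub and one for each selected port. The cell of $v$ has uniformly bounded diameter, and it meets $B_v$ but no other room.
\end{enumerate}
One may take for $X$ a graph with edges of length one, with $V=0$ and with absolute constants $\Lambda_\pm>0$. This graph is planar if $H$ is. If the system is $\Z^2$-periodic and $H$ has a periodic plane drawing, one may instead take $X=\R^2$ with $V\ge0$ smooth. For a periodic system, $(X,V)$ is periodic and the rule in (1) commutes with translations.
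\end{lemma}

\begin{proof}
Put $\eta=\eps_0/6$. In each case we will construct a number $\delta>0$, a positive weight $\omega$ on $X$, and a notion of \emph{value} $f[v]$ of a function at a room. We write $\En(f)=\int\omega|\nabla f|^2$. We will also have forms $\En_e(f)=\int\omega_e|\nabla f|^2$, where $\omega_e\ge0$ and $\sum_e\omega_e\le\omega$. These objects will satisfy, for all compactly supported $f\in H^1(X)$ and all edges $e=vv'$,
\begin{align}
 \delta\kappa_e\,(f[v]-f[v'])^2&\le(1+\eta)\,\En_e(f),\label{eq:R1}\\
 \int\omega f^2&\le(1+\eta)\sum_vm_vf[v]^2+\frac\eta\delta\,\En(f).\label{eq:R2}
\end{align}
Moreover, if $f_i,f_j\ge0$ and $f_if_j=0$, then $f_i[v]f_j[v]=0$, and $af_i[v]-bf_j[v]$ is a value of $af_i-bf_j$ at $v$ for all $a,b\ge0$.

\emph{Step 1: these properties imply (1).} For now, measure energies by $\En(f)/\int\omega f^2$, and set
\[
 \Lambda_-=(1+\eta)\delta,\qquad\Lambda_+=(1+2\eta)\delta .
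\]
Given a $\Lambda_+$-partition, let $f_i\ge0$ be the normalized ground states of its cells. Define $\psi_i(v)=f_i[v]$ and $E_e(i)=(1+\eta)\En_e(f_i)/\delta$.

We have $\En_e(af_i-bf_j)=a^2\En_e(f_i)+b^2\En_e(f_j)$ for $i\neq j$. Hence \eqref{eq:R1}, applied to $f_i$ and to $af_i-bf_j$, gives the two edge conditions in Definition~\ref{def:discrete}. Combining \eqref{eq:R2} with $\En(f_i)\le\Lambda_+\int\omega f_i^2$ shows that $\psi_i\ne0$ and
\[
 \sum_eE_e(i)\le\frac{(1+\eta)^2(1+2\eta)}{1-\eta(1+2\eta)}\sum_vm_v\psi_i(v)^2 .
\]
The fraction is at most $1+6\eta$, so \eqref{eq:D1} holds.

\emph{Step 2: the metric graph.} Let $M$ be a large integer. Replace each edge $e$ of $H$ by $\kappa_e$ parallel edges, and attach $Mm_v$ pendant edges at each vertex $v$. All edges have length one. Put $B_v=\{v\}$, $f[v]=f(v)$ and $\omega=\delta=1/M$. Let $\En_e$ be the part of $\En$ carried by the copies of $e$. Then \eqref{eq:R1} is the Cauchy--Schwarz inequality.

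On any edge with endpoint $v$,
\[
 \int f^2\le(1+\eta/2)f(v)^2+(1+2/\eta)\int|f'|^2 .
\]
By \eqref{eq:mass}, at most $(M+1)m_v$ edges meet $v$. So \eqref{eq:R2} holds once $M$ exceeds an absolute constant, and we fix such an $M$.

Given a selection, call the hubs and the selected ports \emph{active}. Two active vertices are adjacent in $H$ only if they lie in the same site. For an active $v$, define $g_v$ as follows. It equals one at $v$ and on the pendant edges there. On each other edge at $v$ it decreases linearly to zero, which it reaches at the midpoint if the far end is active, and at the far end otherwise. Elsewhere it vanishes. The sets $\{g_v>0\}$ are disjoint cells. By \eqref{eq:mass},
\[
 \En(g_v)=\delta\Big(100+\sum_{e\ni v}\kappa_e\Big)=\delta m_v,\qquad\int\omega g_v^2\ge m_v .
\]
This proves (2). As $\omega$ is constant, the energies are those of the Laplacian.

\emph{Step 3: a piecewise constant weight in the plane.} All choices are now made periodically. Redraw $H$ so that its vertices are disjoint small closed squares $B_v$. Its edges become disjoint smooth arcs, of lengths $\ell_e$, which are straight near their ends and meet the sides of the squares orthogonally, away from the corners. For small $\tau$, the closed tubes $C_e$ of width $\tau$ around the arcs are disjoint and meet the squares only at their ends. Normal coordinates identify $C_e$ with $[0,\ell_e]\times[0,\tau]$, up to a bi-Lipschitz factor $1+O(\tau)$. Define
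\[
 \omega_0=\frac{m_v}{|B_v|}\ \text{ on }B_v,\qquad
 \omega_0=\frac{\delta\kappa_e\ell_e}{\tau}\ \text{ on }C_e,\qquad
 \omega_0=\delta^2\ \text{ elsewhere}.
\]
We choose $\tau$ first and then $\delta$, so small that $\omega_0\ge\delta^2$ everywhere. Constants $C$ below may depend on $\tau$ and $\eta$, but not on $\delta$. For $e=vv'$, let $\omega_e$ equal $\omega_0$ on $C_e$, equal $\omega_0/5$ on $B_v\cup B_{v'}$, and vanish elsewhere.

A value $f[v]$ is any median of $f$ on $B_v$. For a nonnegative function we use the smallest median. This is positive only if $f>0$ on more than half of $B_v$, and the required behavior of values on disjointly supported functions follows. The Poincar\'e and trace inequalities give
\begin{equation}\label{eq:median}
 \int_{B_v}(f-f[v])^2+\int_{\partial B_v}(f-f[v])^2\le C\int_{B_v}|\nabla f|^2 .
\end{equation}

Let $\bar f$ and $\bar f'$ be the averages of $f$ over the two ends of $C_e$. Integrating along the tube gives
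\[
 \delta\kappa_e(\bar f-\bar f')^2\le(1+O(\tau))\int_{C_e}\omega_0|\nabla f|^2 .
\]
By \eqref{eq:median}, replacing the two averages by medians costs a factor $1+\eta/2$ and an additive term $C\delta\int_{B_v\cup B_{v'}}|\nabla f|^2$. This proves \eqref{eq:R1}, for $\tau$ and then $\delta$ small enough.

For the mass, \eqref{eq:median} and the Poincar\'e inequality yield
\begin{align*}
 \int_{B_v}\omega_0f^2&\le(1+\eta/4)\,m_vf[v]^2+C\int_{B_v}|\nabla f|^2,\\
 \int_{C_e}\omega_0f^2&\le C\delta f[v]^2+C\En_e(f)\qquad(v\in e),\\
 \int_{\R^2}f^2&\le C\sum_vf[v]^2+C\int_{\R^2}|\nabla f|^2 .
\end{align*}
Multiply the last line by $\delta^2$, use $\omega_0\ge\delta^2$, and sum. For small $\delta$ we obtain \eqref{eq:R2} for $\omega_0$, with $\eta/2$ in place of $\eta$.

Given a selection, define $g_v$ on $Y=\bigcup B_v\cup\bigcup C_e$ as in Step 2. It equals one on $B_v$ and is piecewise linear in the arclength along the tubes. These functions have a common Lipschitz constant $L_0$ on $Y$, independent of $\delta$. Extend them to the plane by
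\[
 g_v(x)=\max_{y\in Y}\big(g_v(y)-2L_0|x-y|\big)_+ .
\]
If $y,y'\in Y$ lie in the positivity sets of $g_v$ and $g_{v'}$, with $v\ne v'$, then $g_v(y)+g_{v'}(y')\le2L_0|y-y'|$. So the positivity sets of the extensions are disjoint. They are also open, connected and uniformly bounded. Finally,
\[
 \int\omega_0|\nabla g_v|^2\le(1+O(\tau))\delta m_v+C\delta^2,\qquad\int\omega_0g_v^2\ge m_v .
\]
Thus their energies are at most $(1+\eta/2)\delta$, for $\tau$ and then $\delta$ small enough.

\emph{Step 4: smoothing.} Fix $\tau$ and $\delta$. There are smooth periodic weights $\omega\ge\omega_0$ for which $\beta=\|\omega-\omega_0\|_{L^2((0,1)^2)}$ is arbitrarily small. We keep the forms $\En_e$, so \eqref{eq:R1} is unchanged. The Sobolev inequality on unit squares gives
\[
 \int(\omega-\omega_0)f^2\le C\beta\int\big(f^2+|\nabla f|^2\big)
 \le C\beta\Big(\sum_vf[v]^2+\delta^{-2}\En(f)\Big).
\]
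So \eqref{eq:R2} holds for small $\beta$. The functions $g_v$ are uniformly Lipschitz with uniformly bounded supports, so for small $\beta$ their quotients are at most $(1+\eta)\delta$.

The substitution $u=\sqrt\omega\,f$ turns $\En(f)/\int\omega f^2$ into the Rayleigh quotient of $-\Delta+V$, where $V=\Delta\sqrt\omega/\sqrt\omega$ is smooth and periodic. Adding the same constant to $V$ and to $\Lambda_\pm$ makes $V$ nonnegative.
\end{proof}

\subsection{The homogenized model}
We return to a general pair satisfying Assumption~\ref{ass}. Let $\nu_A(L,\theta)$ be the largest number of disjoint cells in a Euclidean cube of side $L$ whose energy for $-\operatorname{div}A\nabla$ is at most $\theta$. The map $A^{-1/2}$ turns this operator into $-\Delta$ and the cube into a parallelepiped. A large parallelepiped can be filled by cubes of a fixed size up to a negligible fraction of its volume, and conversely. Together with scaling, this gives
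\begin{equation}\label{eq:nuA}
 \nu_A(L,\theta)=\nu_A(L\sqrt\theta,1),\qquad\lim_{L\to\infty}L^{-d}\nu_A(L,1)=c .
\end{equation}

\begin{lemma}\label{lem:hom}
Let $L>1$ and $0<\theta_1<\theta<\theta_2$. For all small $\eps$ and all cubes $U$ of side $L/\eps$,
\[
 \nu_A(L-1,\theta_1)\le\nu(U,\Sigma+\eps^2\theta)\le\nu_A(L+2,\theta_2).
\]
\end{lemma}

\begin{proof}
After a lattice translation, $\eps U$ is within $O(\eps)$ of $(0,L)^d$.

For the first inequality, take an optimal family in the concentric cube of side $L-1$. In each cell choose a smooth compactly supported $g$ with quotient less than $\theta$. The functions $g(\eps h)$ have disjoint supports in $X_U$, and $|\nabla(g(\eps h))|^2=\eps^2\,G\nabla g(\eps h)\cdot\nabla g(\eps h)$. Now apply \eqref{eq:avg} and \eqref{eq:gs}, and pass to connected components.

For the second inequality, suppose that there are $k$ cells along a sequence $\eps\to0$. Let $f=f_i^\eps\ge0$ be their ground states in \eqref{eq:gs}, normalized so that
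\[
 \eps^d\int f^2d\mu=1,\qquad\eps^{d-2}\int|\nabla f|^2d\mu\le\theta .
\]
Let $\bar f(n)$ be the $\mu$-average of $f$ over $F+n$. Apply the Poincar\'e inequality on the translates of a bounded connected set containing $F$ and all $F+e_j$. This gives
\begin{equation}\label{eq:poin}
 \sum_n\int_{F+n}|f-\bar f(n)|^2d\mu+\sum_{n,j}|\bar f(n+e_j)-\bar f(n)|^2\le C\eps^{2-d}.
\end{equation}
The step function $g^\eps$ which equals $\bar f(n)$ on $\eps(n+[0,1)^d)$ therefore satisfies $\|g^\eps(\cdot+z)-g^\eps\|_2\le C(|z|+\eps)$. Along a subsequence it converges in $L^2$ to a nonnegative $g=g_i\in H^1(\R^d)$ supported in $[0,L]^d$. By \eqref{eq:poin}, $\|g_i\|_2=1$ and $g_ig_j=0$ for $i\ne j$.

Let $\xi$ be a smooth compactly supported vector field on $\R^d$, and put $\Xi=\sum_j\xi_j(\eps h)\nabla h_j$. By \eqref{eq:harm} and \eqref{eq:poin},
\[
 \eps^{d-1}\int\nabla f\cdot\Xi\,d\mu=-\eps^d\int f\sum_{j,l}(\partial_l\xi_j)(\eps h)\,G_{jl}\,d\mu\longrightarrow\int A\nabla g\cdot\xi .
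\]
By \eqref{eq:avg}, $\eps^d\int|\Xi|^2d\mu\to\int A\xi\cdot\xi$. The Cauchy--Schwarz inequality and the arbitrariness of $\xi$ give $\int A\nabla g\cdot\nabla g\le\theta$.

Finally, mollify the functions $g_i-\sum_{j\ne i}g_j$, which are familiar from \cite{CTV05}. The sum of any two of them is nonpositive, so the mollified functions have disjoint open positivity sets. Their positive parts converge to the $g_i$ in $H^1$. Hence $k\le\nu_A(L+2,\theta_2)$.
\end{proof}

\begin{lemma}\label{lem:box}
As $E\downarrow0$ we have $\rho(\Sigma+E)\sim cE^{d/2}$. If in addition $Et^2\to\infty$, then $\nu(U,\Sigma+E)\sim cE^{d/2}t^d$, uniformly over cubes $U$ of side $t$.
\end{lemma}

\begin{proof}
Write $E=\eps^2$ and fix $L>2$. Packing $U$ with cubes of side $L/\eps$ and applying Lemma~\ref{lem:hom}, we get
\[
 \nu(U,\Sigma+E)\ge\lfloor\eps t/L\rfloor^d\,\nu_A(L-1,1-1/L).
\]
Next choose smooth functions $\chi_j$, $j\in\Z^d$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C/L$, where $\chi_j$ is supported in the cube of side $L+\sqrt L$ centered at $Lj$. Apply Lemma~\ref{lem:ims} with the functions $\chi_j(\eps\,\cdot)$ to each cell, and then use Lemma~\ref{lem:hom}. This gives
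\[
 \nu(U,\Sigma+E)\le(\eps t/L+3)^d\,\nu_A\big(L+\sqrt L+2,\,1+C'/L\big),
\]
with $C'$ independent of $L$. Both inequalities hold for all $t$, once $\eps$ is small in terms of $L$. The two claims follow from \eqref{eq:nuA} on letting $L\to\infty$ last.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the periodic selection system associated with $\mathcal T$ in Lemma~\ref{lem:logic}, and order its ports periodically. Let it have $s$ sites per period, and put $r=2s$. Let $(X,V)$ and $\Lambda_\pm$ be given by either version of Lemma~\ref{lem:real}.

A $\Lambda_+$-partition determines a discrete partition, hence a partial selection by Lemma~\ref{lem:discrete}, and hence a partial tiling by Lemma~\ref{lem:logic}. Each step commutes with translations.

Suppose that $k$ cells of the partition lie in $X_U$, where $U$ is a square of side $n$. Their functions $\psi_i$ are supported in a set of $sn^2+O(n)$ sites, which we may take to contain all sites over $U$. Lemma~\ref{lem:discrete}(3) gives $k\le rn^2+O(n)$, so $\rho(\Lambda)\le r$. It also shows that at most $2(rn^2-k)+O(n)$ of these sites are not good. Each such site prevents only boundedly many tiles from being defined. The partial tiling is therefore defined at all but
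\begin{equation}\label{eq:defects}
 C(rn^2-k)+O(n)
\end{equation}
lattice points of $U$. This proves (2).

If $\rho(\Lambda)=r$, there are partitions for which \eqref{eq:defects} is $o(n^2)$. Then $\mathcal T$ tiles arbitrarily large squares, and by compactness it tiles the plane.

Conversely, a tiling comes from a selection. By Lemma~\ref{lem:real}(2), this selection yields a $\Lambda_-$-partition of density $r$. In that partition each $\psi_i$ is supported at a single vertex, so each cell has its own site as its only seat. All sites are then good, and the marked ports are the selected ones. This proves (3) and completes the proof of (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aperiodic}]
Let $\mathcal T$ admit tilings, none of which has a nonzero period. On $[\Lambda_-,\Lambda_+]$ we have $\rho=r$, and densest partitions exist by Theorem~\ref{thm:main}(3).

Suppose that one of them is invariant under $p\in\Z^2\setminus\{0\}$. Its partial tiling is invariant under $p$, and is defined on arbitrarily large squares. Translate the centers of these squares to the origin and pass to a convergent subsequence. The limit is a tiling invariant under $p$, a contradiction.
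\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
The graph in Theorem~\ref{thm:main} and the integer $r$ are computable from $\mathcal T$. Thus (1) follows from Berger's theorem.

For (2), Lemma~\ref{lem:logic} turns a 3-SAT instance, in polynomial time, into a planar selection system with $s$ sites. Let $X$ be the graph of Lemma~\ref{lem:real}, whose size is $O(s)$, and put $k=2s$. If the instance is satisfiable, then $\Lk_k\le\Lambda_-$. If $\Lk_k<\Lambda_+$, then by Lemma~\ref{lem:discrete}(3) there is a partition for which every site is good. The marked ports then form a selection, so the instance is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Part (1) is contained in Lemma~\ref{lem:box}.

For (2), let $N(E)$ be the supremum of the number of disjoint cells with energy at most $\Sigma-E$ for the potential $V-W$. If $N(E)\ge k$ then $\Lk_k\le\Sigma-E$, and if $N(E)<k$ then $\Lk_k\ge\Sigma-E$. Put $R=E^{-1/\alpha}$. It suffices to prove that
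\begin{equation}\label{eq:N}
 N(E)\sim KE^{d/2}R^d=KE^{-d(2-\alpha)/(2\alpha)}\qquad(E\downarrow0).
\end{equation}
Write $\Phi(y)=\gamma|y|^{-\alpha}-1$. We have $ER^2\to\infty$, and
\begin{equation}\label{eq:W}
 W-E=E\big(\Phi(h/R)+o(1)\big)
\end{equation}
uniformly where $|h|/R$ is bounded away from zero.

\emph{Step 1: the lower bound.} Fix $\sigma>0$ and finitely many disjoint cubes $U_j$, bounded away from the origin, with $\inf_{U_j}\Phi>\sigma$. By \eqref{eq:W}, a cell in $X_{RU_j}$ counts towards $N(E)$ if its energy for $V$ is at most $\Sigma+E(\inf_{U_j}\Phi-\sigma)$ and $E$ is small. Lemma~\ref{lem:box} gives
\[
 \liminf_{E\downarrow0}\frac{N(E)}{E^{d/2}R^d}\ge c\sum_j|U_j|\big(\inf_{U_j}\Phi-\sigma\big)^{d/2}.
\]
The right side can be made arbitrarily close to $K$.

\emph{Step 2: cells near the origin.} We claim that for $t\ge1$, the set $\{|h|<t\}$ contains at most $Ct^{d(1-\alpha/2)}$ disjoint cells of energy at most $\Sigma$ for $V-W$. Apply Lemma~\ref{lem:ims} with a dyadic partition of unity, for which we may take $b(y)=C(1+|y|)^{-2}$. Each cell then contains a cell which, for some $j\ge0$ with $2^j\le2t$, lies in $\{|h|<2^{j+1}\}$ and has energy at most $\Sigma+C2^{-\alpha j}$ for $V$. By \eqref{eq:cube} and part (1), there are at most $C2^{jd(1-\alpha/2)}$ such cells for each $j$. Summing over $j$ proves the claim.

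\emph{Step 3: the upper bound.} Fix $\sigma>0$. Choose finitely many smooth functions with $\sum\chi_j^2=1$ and bounded gradients, as follows. One is supported in $\{|y|<\sigma\}$ and one in $\{\Phi<-1/2\}$. The others are supported in cubes $U_j$ bounded away from the origin. Taking these cubes small, with small overlaps, we can arrange that
\[
 c\sum_j|U_j|\big(\sup_{U_j}\Phi+\sigma\big)_+^{d/2}\le K+o_\sigma(1),
\]
where $o_\sigma(1)\to0$ as $\sigma\to0$.

Apply Lemma~\ref{lem:ims} with the functions $\chi_j(\cdot/R)$ to each cell counted by $N(E)$. The loss in energy is $O(R^{-2})=o(E)$. By \eqref{eq:W}, and since no cell has energy below $\Sigma$ for $V$, none of the resulting cells belongs to the region $\{\Phi<-1/2\}$. By Step 2, at most $C\sigma^{d(1-\alpha/2)}E^{d/2}R^d$ of them belong to the region near the origin. Those in $X_{RU_j}$ have energy at most $\Sigma+E(\sup_{U_j}\Phi+\sigma)$ for $V$. Their number is bounded by Lemma~\ref{lem:box}, and it is zero if $\sup_{U_j}\Phi+\sigma\le0$. Letting $E\to0$ and then $\sigma\to0$ gives \eqref{eq:N}.
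\end{proof}

\section{Examples}\label{sec:examples}

The first two examples concern the spaces of Corollary~\ref{cor:aperiodic}. The third evaluates the constants in Theorem~\ref{thm:law}.

\begin{example}
The aperiodicity is stable. Let $\Lambda$ be the midpoint of $[\Lambda_-,\Lambda_+]$, and add to $V$ a periodic potential of supremum norm less than $(\Lambda_+-\Lambda_-)/2$. Every old $\Lambda_-$-partition is a new $\Lambda$-partition, and every new $\Lambda$-partition is an old $\Lambda_+$-partition. So the optimal density at $\Lambda$ is still $r$, and no densest partition has a nonzero period. On the graph, the same argument applies to small periodic changes of the edge lengths.
\end{example}

\begin{example}
Periodic boundary conditions can give the wrong optimal energy, however large the period. Let $X$ be the graph of Corollary~\ref{cor:aperiodic}. For large $n$, the quotient $X_n=X/n\Z^2$ is the graph associated with a finite selection system. This system has no selection, since a selection would lift to a periodic tiling. Hence
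\[
 \Lk_{rn^2}(X_n)\ge\Lambda_+,\qquad\text{whereas}\qquad\Lk_{rn^2-Cn}(X_n)\le\Lambda_-
\]
for a suitable integer $C$. The second inequality follows by restricting an infinite partition of density $r$, as given by Lemma~\ref{lem:real}(2), to a square.
\end{example}

\begin{example}
Let $X$ be the square grid with edges of length one, and let $V=0$. Then $\Sigma=0$, $d\mu=dx/2$, the map $h$ is the standard embedding, and $A=\frac12I$. Thus $\rho(E)\sim2E/\Gamma$. For the Coulomb-type perturbation $W=\gamma/(1+|h|)$, the integral in Theorem~\ref{thm:law} equals $\pi\gamma^2$, and so
\[
 \Lk_k\sim-\frac{2\pi\gamma^2}{\Gamma k}.
\]
The constant of the regular hexagon appears although the graph has only square symmetry.
\end{example}

\appendix
\section{From tilings to planar selection systems}\label{sec:app}

The \emph{incidence graph} of a Boolean formula in conjunctive normal form has one edge from a variable to a clause for each occurrence of the variable in that clause. We use the crossover formula of Lichtenstein \cite{Li82}. It is a finite formula with clauses of at most three literals, whose incidence graph is drawn in a disc without crossings. Four of its variables, $a,b,a',b'$, lie on the boundary in this cyclic order. An assignment of these four extends to a satisfying assignment if and only if $a=a'$ and $b=b'$.

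\begin{lemma}\label{lem:logic}
From a finite set $\mathcal T$ of Wang tiles one can compute a $\Z^2$-periodic selection system whose graph $H$ is connected and has a periodic plane drawing, and for which the following holds.
\begin{enumerate}
\item Every partial selection determines a partial tiling, by a rule commuting with translations. The tile at $n$ is defined whenever a port is chosen in all sites within a fixed distance of $n$.
\item Every tiling is determined by some selection.
\end{enumerate}
Likewise, from a 3-SAT instance one can compute in polynomial time a finite selection system, with $H$ connected and planar, which has a selection if and only if the instance is satisfiable.
\end{lemma}

\begin{proof}
Introduce variables $z_{n,t}$, for $n\in\Z^2$ and $t\in\mathcal T$, saying that the tile $t$ is placed at $n$. Write clauses requiring exactly one tile at each $n$ and excluding mismatched neighbors. Split long clauses with auxiliary variables, and repeat the literal in any clause of length one. All clauses then have two or three literals. Add tautologies $z\vee\neg z\vee z'$ to make the incidence graph connected. All of this is done periodically.

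Draw the incidence graph periodically, with finitely many simple transversal crossings per period. Put a copy of the crossover formula at each crossing. Along each arc, join consecutive variables $z,z'$ by the two clauses $z\vee\neg z'$ and $\neg z\vee z'$, and let the clause at the end of the arc use the last of these variables. We obtain a periodic formula with a connected plane incidence graph. Its satisfying assignments restrict to exactly the tilings.

Now replace each variable by a ring of $m\ge2$ sites, with a separate site for each occurrence, in the cyclic order of the drawing. The $j$th site has two ports, $T_j$ and $F_j$. Link $T_j$ to $F_{j+1}$, with indices taken modulo $m$. A selection must then choose all the $T_j$ or all the $F_j$, and this is the truth value of the variable.

Replace each clause by a site with one port for each literal. Link this port to the port $F_j$ of the corresponding occurrence if the literal is positive, and to $T_j$ if it is negative. The port can then be selected exactly when its literal is true. Hence every selection gives a satisfying assignment, and every satisfying assignment arises in this way. Each port lies on at most two links.

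To draw $H$, draw each ring as the cycle $F_1T_1F_2T_2\cdots$ with its hubs inside. Draw each clause with three literals as a triangle of ports around its hub, and each clause with two literals as a triangle through its hub. The remaining links follow the old arcs, so there are no crossings.

The constraints on the tile at $n$, and on its compatibility with its neighbors, involve only sites within a fixed distance of $n$. This gives (1) and (2). The same construction, without periodicity, proves the last assertion.
\end{proof}

\end{document}
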